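# A short proof of the stability of capillary surfaces in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Tice and Yang proved an a priori decay estimate for viscous flow near a capillary equilibrium in a three-dimensional vessel with a moving contact line. We prove their theorem, for the same functionals and the same flattening map, from one energy estimate, one stationary linear estimate and one product lemma. The main new point is that the highest time derivative of the free surface can be estimated in $H^{3/2}$ with no loss.

## 1. Introduction

**Known results.** For the model with Navier slip and a dynamic contact angle, Guo and Tice proved stability in two dimensions [GT1, GT2]. Global solutions were constructed in [GTWYZ], and Yang [Y] treated planar droplets. The three-dimensional estimate is the Main Theorem of Guo, Tice and Yang [GTY], and theirs is the only proof we know.

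That proof controls the top time derivative $\partial_t^{m+1}\eta$ of the surface only in $H^{3/2-\alpha}$, with $\alpha>0$. It runs an energy estimate for every $\partial_t^j\partial_\theta^k$ with $j+k\le m+1$, where $\partial_\theta$ is the derivative along the contact line. These are coupled to elliptic estimates in three regions, with errors absorbed through the width of a thin tube. The top angular level needs a separate argument.

**What is new.** Our proof has two parts.

1. We estimate $\partial_t^{m+1}\eta$ in $L^2_tH^{3/2}$ without loss (§7). The inertial term is moved into the unknown before the capillary operator is inverted.
2. A stationary estimate then trades each time derivative for a spatial one (§§5–6).

So only $\partial_t^{m+1}$ needs an energy estimate. There are no angular energy estimates, no transport term on the contact line, and no smallness condition on the tube. We also allow a wider range of parameters, including $\alpha=0$. As in [GTY], the result is an a priori estimate.

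**Credit.** From [GTY] we take the field $\partial_\theta$, the slicing norms, and the ideas behind Lemma 1(b) and the cutoff step in Lemma 3. Harmonic test fields, the correction of the top-order test field, and the symmetric treatment of the curvature come from [GT1, GT2]. Logarithmic coordinates at a corner go back to Kondrat'ev [K]. No result of [GTY, GT1, GT2] is used.

## 2. The theorem

We write $\|\cdot\|_s$ for the $H^s$ norm, taken face by face on $\partial\Omega$, and $\|\cdot\|_\Gamma$ for the $L^2(\Gamma)$ norm. The letter $b$ denotes any fixed smooth coefficient. Constants never depend on the solution or on time.

### Equations

Let $D\subset\mathbb R^2$ be a bounded domain with smooth connected boundary and outer normal $\nu$. The equilibrium fluid domain $\Omega\subset\mathbb R^3$ is bounded and has outer unit normal $\mathbf n$. Its boundary has two smooth faces: the graph $\Sigma$ of the equilibrium height $\zeta\in C^\infty(\overline D)$, and the wall $\Sigma_s$, which is vertical above a level $h_0<\min\zeta$. They meet along the contact line $\Gamma$ at the angle $\theta_{\rm eq}\in(0,\pi)$. We identify $\Sigma$ with $D$ and $\Gamma$ with $\partial D$.

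The constants $g,\mu,\sigma,\beta_0$ are positive. The friction law $\mathcal W$ is smooth, with $\mathcal W(0)=0$ and $\kappa=\mathcal W'(0)>0$. With $\mathbf F(z)=z/\sqrt{1+|z|^2}$, write
$$\sigma[\mathbf F(\nabla\zeta+z)-\mathbf F(\nabla\zeta)]=Bz+\mathcal R(x,z),\qquad B=\sigma D\mathbf F(\nabla\zeta).$$

The moving surface is the graph of $\zeta+\eta$. It is flattened by $\Phi=\mathrm{id}+\xi e_3$, where $\xi=\eta$ on $\Sigma$ and $\xi=0$ below $h_0$. Put
$$J=1+\partial_3\xi,\quad M=J(D\Phi)^{-1}=JI-e_3\otimes\nabla\xi,\quad N=(-\nabla\zeta,1),\quad \mathcal N=N-(\nabla\eta,0).$$
With $(\nabla w)_{ik}=\partial_kw_i$, we have $\operatorname{div}(Mw)=M^T:\nabla w$. Also $M^TN=\mathcal N$ on $\Sigma$ and $M^T\mathbf n=J\mathbf n$ on $\Sigma_s$. Let
$$\mathbb Dv=\nabla v+\nabla v^T,\quad \mathbb S(p,v)=pI-\mu\mathbb Dv,\quad \mathbb S_\xi=\big(pI-\mu J^{-1}(\nabla v\,M+(\nabla v\,M)^T)\big)M^T .$$
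The fixed-domain system of [GTY], in divergence form, is
$$\begin{aligned}
&J\partial_tv+(Mv-\partial_t\xi\,e_3)\cdot\nabla v+\operatorname{div}\mathbb S_\xi=0,\quad \operatorname{div}(Mv)=0&&\text{in }\Omega,\\
&\mathbb S_\xi N=\Pi\mathcal N,\quad \partial_t\eta=v\cdot\mathcal N,\quad \Pi=g\eta-\operatorname{div}(B\nabla\eta+\mathcal R(x,\nabla\eta))&&\text{on }\Sigma,\\
&\mathbb S_\xi\mathbf n=\Pi\mathbf n+\beta_0Jv,\quad v\cdot\mathbf n=0&&\text{on }\Sigma_s,\\
&(B\nabla\eta+\mathcal R(x,\nabla\eta))\cdot\nu=-\mathcal W(\partial_t\eta)&&\text{on }\Gamma .
\end{aligned}\tag{1}$$
On the wall, $\Pi$ is just a name for the normal stress.

### Cutoffs and flattening

A collar of $\Gamma$ has smooth coordinates $(\theta,y)\in\mathbb T\times K$, where $K=\{y_1>0,\ y_2<0,\ |y|<r_0\}$. In it $\Sigma=\{y_2=0\}$ and $\Sigma_s=\{y_1=0\}$. (In [GTY], $y=(r,h+r\cot\theta_{\rm eq})$.) Let $I$ denote a straight side of $K$. In mixed spaces such as $L^2W^{2,q}$, the first space acts in $\theta$ and the second on $K$ or $I$.

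A *tube cutoff* is a smooth function of $y$ with values in $[0,1]$ that vanishes near $|y|=r_0$, extended by zero. We use only the following properties of the cutoffs of [GTY, §4].

- $\chi_{\rm cl}$, $\chi_{\rm bet}$ and $\chi=\chi_{\rm cl}+\chi_{\rm bet}$ are tube cutoffs.
- The interior cutoffs $\chi_0,\dots,\chi_m$ vanish near $\Gamma$, and each $1-\chi_k$ is a tube cutoff.
- $\chi_0=1$ on $\operatorname{supp}(1-\chi)$, and $\chi_{k+1}=1$ on $\operatorname{supp}\chi_k$.

The function $\xi$, called $W\bar\eta$ in [GTY], is a finite sum of terms
$$b\,\mathcal P_3\big((1-\chi)\eta\big)\qquad\text{and}\qquad b\,\psi\,\mathcal P_2E(\psi'\eta).\tag{2}$$
Here $\psi,\psi'$ are tube cutoffs, and $\mathcal P_3$ is the half-space Poisson extension in $(x_1,x_2,x_3-\zeta)$. For each fixed $\theta$, $E$ is a higher-order reflection across $y_1=0$, and $\mathcal P_2$ is the Poisson extension to $\{y_2<0\}$.

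### Energy and dissipation

Fix
$$m\ge3,\qquad 0<\delta<\min\{1,\pi/\theta_{\rm eq}-1\},\qquad 0\le\alpha\le\min\{\delta,\tfrac12\},\qquad \tfrac65\le\bar p\le2 .$$
This contains the range of [GTY], where $\delta=\varepsilon_-$ and $\bar p$ is the interior exponent. Put $q=2/(2-\delta)$ and $s_*=(3+\delta-\alpha)/2$.

Write $\partial^a=\partial_t^{a_1}\partial_\theta^{a_2}$. Let $\mathcal T_n$ consist of the operators $\partial_t^j$ with $j\le n$ and $\chi\partial^a$ with $|a|\le n$. For an operator $L$ put
$$\begin{aligned}
\langle L\rangle_\sharp&=\|Lv\|_{L^2W^{2,q}}+\|Lp\|_{L^2W^{1,q}}+\|L\eta\|_{L^2W^{3-1/q,q}},\\
\langle L\rangle_l&=\|Lv\|_{W^{l,\bar p}}+\|Lp\|_{W^{l-1,\bar p}}+\|L\eta\|_{W^{l+1-1/\bar p,\bar p}} .
\end{aligned}$$
After repeated terms are collected, the functionals of [GTY, §4.6] are equivalent to the following. Terms containing $\chi'$ are summed over $\chi'\in\{\chi_{\rm cl},\chi_{\rm bet}\}$.
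$$\begin{aligned}
\mathcal E={}&\sum_{L\in\mathcal T_{m+1}}\big(\|Lv\|_0^2+\|L\eta\|_1^2\big)
+\sum_{|a|\le m-1}\langle\chi'\partial^a\rangle_\sharp^2+\sum_{j<k\le m}\langle\chi_k\partial_t^j\rangle_{m+2-k}^2\\
&+\sum_{L\in\mathcal T_m}\big(\|Lv\|_1^2+\|Lp\|_0^2+\|L\eta\|_{3/2-\alpha}^2+\|L\partial_t\eta\|_{1/2-\alpha}^2+\|L\partial_t\eta\|_\Gamma^2\big)\\
&+\sum_{|a|=m}\big(\|\chi'\partial^av\|_{L^2H^{1+\delta/2}}^2+\|\chi'\partial^a\eta\|_{L^2H^{s_*}}^2\big)
+\sum_{j\le m}\big(\|\chi_0\partial_t^jv\|_{1+\delta/2}^2+\|\chi_0\partial_t^j\eta\|_{s_*}^2\big),
\end{aligned}$$
$$\begin{aligned}
\mathcal D={}&\sum_{L\in\mathcal T_{m+1}}\big(\|Lv\|_1^2+\|L\eta\|_{3/2-\alpha}^2+\|L\partial_t\eta\|_\Gamma^2\big)
+\sum_{|a|\le m}\langle\chi'\partial^a\rangle_\sharp^2+\sum_{j\le k\le m}\langle\chi_k\partial_t^j\rangle_{m+2-k}^2\\
&+\sum_{|a|\le m+1}\|\chi\partial^a\partial_t\eta\|_{1/2-\alpha}^2+\sum_{|a|\le m+1,\ a_1\le m}\|\chi\partial^ap\|_0^2\\
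&+\sum_{|a|=m}\big(\|\chi'\partial^av\|_{L^\infty H^{1+\delta/2}}^2+\|\chi'\partial^a\eta\|_{L^\infty H^{s_*}}^2\big).
\end{aligned}$$

**Theorem.** *There are $\delta_*,C,\lambda>0$ such that every sufficiently regular solution of (1) on $[0,T_*)$ with $\int_D\eta=0$ and $\sup\mathcal E\le\delta_*$ satisfies*
$$\mathcal E(t)+\int_s^t\mathcal D\le C\mathcal E(s),\qquad \mathcal E(t)\le Ce^{-\lambda t}\mathcal E(0)\qquad(0\le s\le t<T_*).$$
*The first inequality remains true if $\mathcal D$ alone is replaced by its version with $\alpha=0$ and $\bar p=2$.*

The first sentence is the Main Theorem of [GTY]. As there, "sufficiently regular" is a qualitative assumption that justifies the computations. One extra derivative suffices: we use that the norms $X_{m+2}$ of §6 are locally square integrable in time. Their size never enters. Transversally to $\Gamma$ they ask only for the $W^{2,q}$ regularity already present in $\mathcal D$.

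## 3. Standard tools

We use Sobolev embedding, trace, product and interpolation theorems freely. In particular,
$$W^{k+1,q}(K)\subset H^{k+\delta}(K),\qquad W^{k+2-1/q,q}(I)\subset H^{k+1/2+\delta}(I)\qquad(k\ge0).\tag{3}$$
Define
$$a_\Omega(u,w)=\frac\mu2\int_\Omega\mathbb Du:\mathbb Dw+\beta_0\int_{\Sigma_s}u\cdot w,\qquad a_D(f,\phi)=\int_D(gf\phi+B\nabla f\cdot\nabla\phi).$$
We also use four classical linear facts.

**(T1)** The form $a_\Omega$ is coercive on $H^1(\Omega)$ (Korn). The divergence has a bounded right inverse from mean-zero $L^2(\Omega)$ to $H^1_0(\Omega)$ (Bogovskiĭ; see [Ga, §III.3]).

**(T2)** If $w,\operatorname{div}w,\operatorname{curl}w\in L^2(\Omega)$ and $w\cdot\mathbf n=0$, then $w\in H^1(\Omega)$, with the corresponding bound. This holds on every bounded domain that is locally diffeomorphic to a half-space or a quarter-space [MTV, Corollary 4.2].

**(T3)** The Stokes system with slip conditions is elliptic [ADN, SS]. So if $l\ge1$ and $(u,P)\in H^{l+1}\times H^l$ vanishes in a fixed neighbourhood of $\Gamma$, then
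$$\|u\|_{l+1}+\|P\|_l\lesssim\|\operatorname{div}\mathbb S(P,u)\|_{l-1}+\|\operatorname{div}u\|_l+\|u\cdot\mathbf n\|_{l+1/2}+\|(\mathbb Du\,\mathbf n)_{\tan}\|_{l-1/2}+\|(u,P)\|_0 .$$

**(T4)** On a Lipschitz domain, let $(\cdot,\cdot)_s$ be the $H^s$ inner product of Stein extensions. By Plancherel's theorem, $|(f_1,f_2)_s|\lesssim\|f_1\|_{s+\tau}\|f_2\|_{s-\tau}$ for $0\le\tau\le s$. Hence
$$\Big|\frac d{dt}(f,f)_s\Big|\lesssim\|f\|_{s+\tau}\|\partial_tf\|_{s-\tau},\qquad L^2H^{s+\tau}\cap H^1H^{s-\tau}\subset L^\infty H^s .$$

Let $\mathbb Q$ be the orthogonal projection of $L^2(\Omega)^3$ onto gradients.

**Lemma 1.** *(a) Each $h$ in $H^{1/2}$ of the two faces is the normal trace of a field $w_h$ with $\|w_h\|_1\lesssim\|h\|_{1/2}$. For $H\in L^2(\Omega)^3$,*
$$\|\mathbb QH\|_1\lesssim\|\operatorname{div}H\|_0+\|H\cdot\mathbf n\|_{1/2}.$$
*In particular, $\mathbb Q$ is bounded on $H^1$.*

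*(b) If $a_D(f,\phi)=\Lambda(\phi)+\int_DR\cdot\nabla\phi+\int_{\partial D}c\phi$ for all $\phi\in H^1(D)$, then*
$$\|f\|_{3/2}\lesssim\|\Lambda\|_{(H^{1/2})'}+\|R\|_{1/2}+\|c\|_\Gamma .$$

*Proof.* (a) By transversality, each face has a smooth field with normal component $1$ on it and $0$ on the other face. Multiply these fields by $H^1$ extensions of $h$ and add to get $w_h$.

The gradient $\mathbb QH$ has the same divergence and normal trace as $H$. So its $L^2$ norm obeys the stated bound, by the weak Neumann estimate. Now apply (T2) to $\mathbb QH-w_h$ with $h=H\cdot\mathbf n$.

(b) The map $(\Lambda,R,c)\mapsto f$ is bounded from $(H^1)'\times L^2\times H^{-1/2}(\partial D)$ to $H^1$ by Lax–Milgram. It is bounded from $L^2\times H^1\times H^{1/2}(\partial D)$ to $H^2$ by Neumann regularity on the smooth domain $D$. Interpolate halfway. ∎

## 4. Spaces and products

Let $Z=\chi_c\partial_\theta$, where the tube cutoff $\chi_c$ equals $1$ on the supports of all the tube cutoffs of §2. This field is smooth on $\overline\Omega$ and tangent to both faces and to $\Gamma$.

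Call $\varrho$ *admissible* if $1-\varrho$ is a tube cutoff, $\varrho=0$ near $\Gamma$, and $\varrho=1$ on $\operatorname{supp}(1-\chi)$. For example, $\chi_0$ is admissible. Fix smooth functions $\varphi_l$ on $[0,1]$, $l\ge1$, equal to $0$ near $0$ and to $1$ near $1$, with $\varphi_l=1$ near $\operatorname{supp}\varphi_{l+1}$. Put $\omega_0=1$ and $\omega_l=\varphi_l\circ\varrho$. Constants in §§4–5 depend on $\varrho$ only through bounds on its derivatives and the distance from its support to $\Gamma$.

Define three scales of spaces by
$$\|f\|_{\mathsf A^l}=\|f\|_{\mathsf A^{l-1}}+\|Zf\|_{\mathsf A^{l-1}}+\|f\|_{L^2\mathsf A_\sharp}+\|\omega_lf\|_{l+s}\qquad(l\ge1),\tag{4}$$
with the following choices.

| $\mathsf A$ | defined on | $\mathsf A^0$ | $\mathsf A_\sharp$ | $s$ |
|---|---|---|---|---|
| $\mathsf P$ | $\Omega$ | $L^2$ | $W^{1,q}(K)$ | $0$ |
| $\mathsf S$ | a face | $H^{1/2}$ | $W^{2-1/q,q}(I)$ | $1/2$ |
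| $\mathsf G$ | a face | $(H^{1/2})'$ | $W^{1-1/q,q}(I)$ | $-1/2$ |

We call the last two terms of (4) the *slice term* and the *interior term*. Where $Z\ne\partial_\theta$, all $\omega_l$ equal $1$ and $\mathsf A^l$ is just $H^{l+s}$. So on the collar these norms control $\partial_\theta$ as they control $Z$.

The extension $\mathcal P_2$ does not smooth in $\theta$. For the coefficients we therefore use
$$\|c\|_{\mathsf C^l}=\|(c,\nabla_*c)\|_{\mathsf P^l},\qquad \nabla_*c=\nabla c-(Zc)\nabla\theta .$$
The operator $\nabla_*$ contains both $y$-derivatives. It contains only these where $\chi_c=1$, and it equals $\nabla$ where $\chi_c=0$.

Since $q<2$, we have $H^{1+s}\subset L^2\mathsf A_\sharp$. Also $[Z,\nabla]=b\nabla$, and $\omega_{l-1}=1$ on $\operatorname{supp}\omega_l$. Induction on $l$ then shows that smooth functions are multipliers, that $H^l\subset\mathsf P^l$ and $H^{l+1/2}\subset\mathsf S^l\subset\mathsf G^l$, and that
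$$\begin{gathered}
\|f\|_{\mathsf A^{l+1}}+\|\omega_lf\|_{l+s+1}\lesssim\|(f,\nabla f)\|_{\mathsf A^l}\qquad(\mathsf A=\mathsf P,\mathsf S),\\
\|Zc\|_{\mathsf C^l}+\|\nabla c\|_{\mathsf P^l}+\|\omega_lc\|_{l+1}\lesssim\|c\|_{\mathsf C^{l+1}} .
\end{gathered}\tag{5}$$
The trace theorem, on $\Omega$ and on slices, gives
$$\|f|_{\partial\Omega}\|_{\mathsf S^l}\lesssim\|(f,\nabla f)\|_{\mathsf P^l},\qquad\|c|_{\partial\Omega}\|_{\mathsf G^l}\lesssim\|c\|_{\mathsf C^l}.\tag{6}$$

**Lemma 2 (products).** *Let $(\mathsf A,\mathsf B)$ be $(\mathsf C,\mathsf P)$, $(\mathsf S,\mathsf S)$ or $(\mathsf S,\mathsf G)$.*

*(i) $\mathsf C^1$ and $\mathsf S^1$ embed in $L^\infty$. Their elements are multipliers of $H^1(\Omega)$ and of $H^{1/2}$, respectively.*

*(ii) $\|f_1f_2\|_{\mathsf B^l}\lesssim\|f_1\|_{\mathsf A^i}\|f_2\|_{\mathsf B^k}$ if $i,k\ge l$ and $i+k\ge l+2$.*

*(iii) $\|f_1f_2\|_{\mathsf B^l}\lesssim\|f_1\|_{\mathsf A^{l-1}}\|f_2\|_{\mathsf B^l}+\|f_1\|_{\mathsf A^l}\|f_2\|_{\mathsf B^{l-1}}$ if $l\ge3$.*

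*Proof.* Where $\chi_c=0$ these are ordinary Sobolev products. So for (i), and for (ii) with $l=0$, we may work on the collar.

(i) By (3) and (T4),
$$\mathsf C^1\subset L^2H^{1+\delta}\cap H^1H^1\subset L^\infty H^{1+\delta/2}.$$
Thus $c\in\mathsf C^1$ is bounded, $\nabla_yc\in L^\infty L^r$ for some $r>2$, and $\partial_\theta c\in L^2L^4$. Any $w\in H^1$ lies in $L^\infty L^4$, and in $L^2L^\tau$ for all finite $\tau$. Hence $w\nabla c\in L^2$.

Similarly,
$$\mathsf S^1\subset L^2H^{1/2+\delta}\cap H^1H^{1/2}\subset H^{3/4}H^{1/2+\delta/4}.$$
So an element of $\mathsf S^1$ has Sobolev regularity above $1/2$ in each variable, uniformly in the other. It is therefore bounded, and it multiplies both spaces in $H^{1/2}=L^2_\theta H^{1/2}_y\cap L^2_yH^{1/2}_\theta$.

(ii) Let $l=0$. The case $i\ge1$ follows from (i), by duality when $\mathsf B=\mathsf G$. For $(i,k)=(0,2)$, the pair $(\mathsf S,\mathsf S)$ follows by symmetry. The other two pairs follow from Hölder's inequality and
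$$\mathsf C^0\subset L^2L^{2/\delta},\quad\mathsf P^2\subset L^\infty L^{2/(1-\delta)};\qquad H^{1/2}\subset L^2L^{4/\delta},\quad\mathsf G^2\subset L^\infty L^q .$$

For $l\ge1$, the first two terms of (4) are handled by induction and Leibniz's rule. For the slice term, $W^{2,q}(K)$ multiplies itself and $W^{1,q}(K)$, and hence the same holds for their trace spaces. One of $i,k$ is at least $2$, so that factor has its slice norm in $H^1_\theta\subset L^\infty_\theta$.

For the interior term write $\omega_lf_1f_2=(\omega_{l-1}f_1)(\omega_lf_2)$. For $(\mathsf S,\mathsf S)$ also write
$$\nabla(\omega_lf_1f_2)=(\omega_{l-1}f_1)\nabla(\omega_lf_2)+(\omega_{l-1}f_2)\,\omega_l\nabla f_1 .$$
These products must be bounded in $H^l(\Omega)$, or in $H^{l-1/2}$ of a face. For $l=1$ use (i). For $l\ge2$ these spaces are algebras, and (4) and (5) bound the factors.

(iii) The first three terms of (4) are covered by (ii) at level $l-1$. On a face, the bound just obtained for the interior term already has the required form. In $\Omega$ use $\|F_1F_2\|_l\lesssim\|F_1\|_2\|F_2\|_l+\|F_1\|_l\|F_2\|_2$. ∎

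For functions of time and $n\ge2$, put $n'=\max\{n-1,2\}$ and
$$|f|_n=\sum_{j<n}\|\partial_t^jf\|_{\mathsf A^{n-j}},\qquad|f|_n^+=|f|_n+\|\partial_t^nf\|_{\mathsf A^0},$$
where $\mathsf A$ is the scale in which $f$ is measured. For the pairs of Lemma 2,
$$|f_1f_2|_n\lesssim|f_1|_{n'}|f_2|_n+|f_1|_n|f_2|_{n'}.\tag{7}$$
Indeed, consider $\partial_t^{j_1}f_1\,\partial_t^{j_2}f_2$ in $\mathsf B^l$, where $l=n-j_1-j_2\ge1$. If $l=n$, use (ii) for $n=2$ and (iii) otherwise. If $l<n$, use (ii) with index $\max\{l,2\}$ on the factor with fewer time derivatives and index $l$ on the other.

For $n\ge3$ and $j_1+j_2=n$, we also have
$$\|\partial_t^{j_1}f_1\,\partial_t^{j_2}f_2\|_{\mathsf B^0}\lesssim|f_1|_{n-1}|f_2|_n^++|f_1|_n^+|f_2|_{n-1}.\tag{8}$$
*The sign $+$ is needed only on a factor that receives all $n$ derivatives.* This is (ii) with indices $(1,1)$ if $j_1,j_2\ge1$, and with $(2,0)$ or $(0,2)$ otherwise.

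These bounds can be iterated. A product of $k$ factors, each with $|\cdot|_{n'}\le\epsilon$ and $|\cdot|_n\le X$, has $|\cdot|_n\le k(C\epsilon)^{k-1}X$. For $n\ge3$ the same holds with $|\cdot|_n^+$. So for small $\epsilon$ we may sum power series whose coefficients grow at most geometrically in each $C^N$ norm. This applies to $J^{-1}$ and, by Cauchy's estimates, to $\mathcal R(x,\nabla\eta)$.

**Lemma 3 (the flattening).** *For $l\ge0$,*
$$\|\xi\|_{\mathsf C^l}\lesssim\|\eta\|_{\mathsf S^l},\qquad\|\nabla\xi\|_{\mathsf C^l}\lesssim\|(\eta,\nabla\eta)\|_{\mathsf S^l},\qquad\|\xi\|_1\lesssim\|\eta\|_1 .$$

*Proof.* For the first kind of term in (2), note that $\omega_l=1$ on $\operatorname{supp}(1-\chi)$. The claims follow from (5), because $\mathcal P_3$ gains half a derivative.

Let $\mathcal Xf=\psi\mathcal P_2E(\psi'f)$. On each slice, for $\tau=1,2$,
$$\|\mathcal Xf\|_{W^{\tau+1,q}(K)}\lesssim\|f\|_{W^{\tau+1-1/q,q}(I)},\qquad\|\omega_k\mathcal Xf\|_{H^{k+\tau}(K)}\lesssim\sum_{i\le k}\|\omega_if\|_{H^{i+\tau-1/2}(I)}.\tag{9}$$
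The first bound, and the second for $k=0$, are the usual Poisson estimates. For $k\ge1$, extend $\varrho$ to a compactly supported smooth function on the half-plane that vanishes near $\{y_1\le0,\ y_2=0\}$. Put $w=\mathcal P_2E(\psi'f)$. Then $\omega_kw$ has boundary values $\omega_k\psi'f$, and
$$\Delta(\omega_kw)=2\nabla\omega_k\cdot\nabla w+w\Delta\omega_k .$$
Dirichlet regularity and induction on $k$ give (9).

On $\operatorname{supp}\psi$ we have $\chi_c=1$. There the $\mathsf P^l$ norm is equivalent to
$$\sum_{i+k\le l}\|\omega_k\partial_\theta^i\cdot\|_{L^2H^k}+\sum_{i<l}\|\partial_\theta^i\cdot\|_{L^2W^{1,q}}.$$
Since $\mathcal X$ commutes with $\partial_\theta$, (9) with $\tau=1$ gives the first claim. For the second, use $\tau=2$ for $\nabla_y\mathcal X\eta$, and the first claim for $\partial_\theta\mathcal X\eta=\mathcal XZ\eta$. The third holds because on slices $\mathcal X$ maps $L^2$ to $L^2$ and $H^1$ to $H^1$. ∎

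## 5. The stationary linear problem

**Lemma 4 (the wedge).** *Let $K_\vartheta\subset\mathbb R^2$ be a sector of opening $\vartheta\in\{\theta_{\rm eq},\pi\}$. Let $(u,P)$ be a velocity and a pressure on $K_\vartheta\times\mathbb R$, independent of $x_3$. Suppose that they lie in $W^{2,q}(K_\vartheta)\times W^{1,q}(K_\vartheta)$ and are supported in the unit disc. Then, with boundary norms taken side by side,*
$$\|u\|_{W^{2,q}}+\|P\|_{W^{1,q}}\lesssim\|\operatorname{div}\mathbb S(P,u)\|_{L^q}+\|\operatorname{div}u\|_{W^{1,q}}+\|u\cdot\mathbf n\|_{W^{2-1/q,q}}+\|(\mathbb Du\,\mathbf n)_{\tan}\|_{W^{1-1/q,q}} .$$

*Proof.* Write $z=x_1+ix_2=e^{s+i\varphi}$ with $0<\varphi<\vartheta$. We first show that for $k=0,1,2$ and complex $w\in W^{1,q}$ supported in the unit disc,
$$\|\nabla w\|_{L^q}\lesssim\|\partial_{\bar z}w\|_{L^q}+\|\operatorname{Im}(e^{ik\varphi}w)\|_{W^{1-1/q,q}(\text{sides})}.\tag{10}$$

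Since $q<2$, Hardy's inequality gives $\|w/|z|\|_{L^q}\lesssim\|\nabla w\|_{L^q}$. So smooth functions of $\varphi$ multiply $W^{1,q}$. Let $G_0,G_1$ be real $W^{1,q}$ extensions, with bounded support, of the data on the two sides. After subtracting $ie^{-ik\varphi}\big((1-\varphi/\vartheta)G_0+(\varphi/\vartheta)G_1\big)$, we may assume that the data vanish.

Then $W=e^{(1-\delta)s+ik\varphi}w$ is real on both sides of the strip $\mathbb R\times(0,\vartheta)$. With $\gamma=k-1+\delta$, a change of variables gives
$$\|W\|_{W^{1,q}}\simeq\|\nabla w\|_{L^q},\qquad\|(\partial_s+i\partial_\varphi+\gamma)W\|_{L^q}=2\|\partial_{\bar z}w\|_{L^q}.$$
Extend $W$ by $W(s,-\varphi)=\overline{W(s,\varphi)}$ to a $2\vartheta$-periodic function of $\varphi$. This reflection commutes with the operator, whose symbol is $i\tau-\lambda+\gamma$ for $(\tau,\lambda)\in\mathbb R\times(\pi/\vartheta)\mathbb Z$.

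The condition on $\delta$ gives $\gamma\notin(\pi/\vartheta)\mathbb Z$. So $(1,\tau,\lambda)/(i\tau-\lambda+\gamma)$ is the restriction of a smooth Mikhlin multiplier on $\mathbb R^2$. By de Leeuw's restriction theorem [dL], it is an $L^q$ multiplier on the cylinder. This proves (10).

Now put $d=\operatorname{div}u$, $\varpi=\partial_1u_2-\partial_2u_1$ and $F=\operatorname{div}\mathbb S(P,u)$. On a side let $\mathbf t=e^{i\varphi}$ and $\mathbf m=i\mathbf t$. Apply (10) to the following three functions in turn.

| $k$ | $w$ | $\partial_{\bar z}w$ | $\operatorname{Im}(e^{ik\varphi}w)$ on a side |
|---|---|---|---|
| $0$ | $P-2\mu d-i\mu\varpi$ | $\frac12(F_1+iF_2)$ | $\mu\,\mathbf t\cdot\mathbb Du\,\mathbf m-2\mu\,\partial_{\mathbf t}(u\cdot\mathbf m)$ |
| $1$ | $\partial_zu_3$ | $-F_3/(4\mu)$ | $-\frac12e_3\cdot\mathbb Du\,\mathbf m$ |
| $2$ | $\partial_z(u_1-iu_2)$ | $\frac12\partial_z(d-i\varpi)$ | $-\frac12\mathbf t\cdot\mathbb Du\,\mathbf m$ |

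The first row bounds $\nabla P$ and $\nabla\varpi$. The second bounds $\nabla^2u_3$. The third bounds $\nabla^2(u_1,u_2)$, because $\partial_{\bar z}(u_1-iu_2)=\frac12(d-i\varpi)$. ∎

Let $\beta=\beta_0$ on $\Sigma_s$ and $\beta=0$ on $\Sigma$. Consider the following problem for $U=(v,p,\eta,\Pi)$, with data $\mathfrak f=(F,T,d,G,e,h,R,c)$:
$$\begin{gathered}
\int_\Omega(\mathbb S(p,v)+T):\nabla w=\int_\Omega F\cdot w+\int_{\partial\Omega}(\Pi\mathbf n+\beta v+G)\cdot w\qquad(w\in H^1(\Omega)^3),\\
\operatorname{div}v=d\ \text{ in }\Omega,\qquad v\cdot\mathbf n=h\ \text{ on }\partial\Omega,\\
a_D(\eta,\phi)+\int_DR\cdot\nabla\phi+\int_{\partial D}c\phi=\int_D(\Pi+e)\phi\qquad(\phi\in H^1(D)).
\end{gathered}\tag{11}$$
Integrals denote duality pairings where necessary. Put
$$\begin{aligned}
[v,\eta]_l&=\|(v,\nabla v)\|_{\mathsf P^l}+\|(\eta,\nabla\eta)\|_{\mathsf S^l},\\
[U]_l&=[v,\eta]_l+\|p\|_{\mathsf P^l}+\|\Pi\|_{\mathsf G^l},\\
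[\mathfrak f]_l&=\|(F,T,d)\|_{\mathsf P^l}+\|(G,e)\|_{\mathsf G^l}+\|(h,R)\|_{\mathsf S^l}+\|c\|_{H^l(\Gamma)} .
\end{aligned}$$

**Proposition 5.** *If $l\ge0$ and $U$ solves (11) with $[U]_l<\infty$, then $[U]_l\lesssim[\mathfrak f]_l+|\int_D\eta|$.*

*Proof.* **The case $l=0$.** By Lemma 1(a) and (T1), there is $v_0$ with the divergence and normal trace of $v$ and with $\|v_0\|_1\lesssim[\mathfrak f]_0$. Testing with $v-v_0$ gives $\|v\|_1\lesssim[\mathfrak f]_0$.

Let $p_0$ be the mean of $p$. The first identity in (11) is unchanged if $p_0$ is subtracted from both $p$ and $\Pi$. Testing with $w\in H_0^1$ such that $\operatorname{div}w=p-p_0$ bounds $\|p-p_0\|_0$. Testing with the lifts of Lemma 1(a) then bounds $\|\Pi-p_0\|_{\mathsf G^0}$. The choice $\phi=1$ bounds $p_0$. Finally, Lemma 1(b) bounds $\|\eta\|_{3/2}$.

Now let $l\ge1$ and assume the result for $l-1$. We estimate the last three terms of (4).

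**The derivative along $Z$.** Replace smooth test functions $w,\phi$ by $Zw,Z\phi$, and integrate $Z$ by parts. No boundary terms arise, since $Z$ is tangent to the faces and to $\Gamma$. Apply $Z$ also to the middle line of (11).

We find that $ZU$ solves (11). Its data are $Z\mathfrak f$, plus smooth multiples of the corresponding components of $\mathfrak f$, plus the following terms:

- $b(\nabla v,p)$ in $T$ and $d$;
- $b(\Pi,v,\eta)$ in $G$ and $e$;
- $bv$ in $h$, and $b\nabla\eta$ in $R$.

Hence $[ZU]_{l-1}\lesssim[\mathfrak f]_l+[U]_{l-1}$.

**The interior term.** Since $l\ge1$, the equations hold in strong form. Apply (T3) to $\omega_l(v,p)$. The commutators with $\omega_l$ are supported where $\omega_{l-1}=1$, so they are bounded by $[U]_{l-1}$. This bounds $\|\omega_lv\|_{l+1}+\|\omega_lp\|_l$. The normal part of the stress condition then bounds $\|\omega_l\Pi\|_{l-1/2}$. Interior regularity in $D$ for
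$$g\eta-\operatorname{div}(B\nabla\eta+R)=\Pi+e\tag{12}$$
bounds $\|\omega_l\eta\|_{l+3/2}$.

**The slice term.** This is needed only for $l=1$. Near $|y|=r_0$ it is dominated by the interior term.

On a fixed slice, write $\nabla=\sum_i\nabla y_i\,\partial_{y_i}+\nabla\theta\,\partial_\theta$ in the Stokes equations and in the conditions on $v\cdot\mathbf n$ and $(\mathbb Dv\,\mathbf n)_{\tan}$. Move to the right all lower-order terms and all terms containing $\partial_\theta$. In $L^2_\theta$ of the norms of Lemma 4, the right sides are bounded by $[\mathfrak f]_1+[U]_0+[ZU]_0$ and the interior term.

Freeze $\nabla y_i$ and $\mathbf n$ at a point. The result is exactly the Stokes problem for fields that are constant in the direction of $\partial_\theta$. It is posed in a wedge of opening $\theta_{\rm eq}$ if the point is on $\Gamma$, and in a half-space otherwise. So Lemma 4 applies.

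On a small disc about the point, the freezing errors are a small multiple of $\|v\|_{W^{2,q}}+\|p\|_{W^{1,q}}$ plus lower-order terms, uniformly in $\theta$. A partition of unity and integration in $\theta$ therefore bound $v$ in $L^2W^{2,q}$ and $p$ in $L^2W^{1,q}$. Since $\partial_\theta v\in H^1$, we also get $\nabla v\in L^2W^{1,q}$. Taking traces gives $\Pi\in L^2\mathsf G_\sharp$.

Finally, solve (12) for $\partial_{y_1}^2\eta$. Every other term is already bounded in $L^2\mathsf G_\sharp$, since $\partial_\theta\nabla\eta$ and $\partial_\theta R$ lie in $H^{1/2}$. Together with $\partial_\theta\eta\in H^{3/2}$, this bounds $(\eta,\nabla\eta)$ in $L^2\mathsf S_\sharp$. ∎

## 6. Estimates at a fixed time

From now on $U$ solves (1) and $\int_D\eta=0$. Put $u=\partial_t^{m+1}v$ and $f=\partial_t^{m+1}\eta$, and define
$$Y_n=[\partial_t^nv,\partial_t^n\eta]_0\simeq\|\partial_t^nv\|_1+\|\partial_t^n\eta\|_{3/2},\qquad X_n=Y_n+\sum_{j<n}[\partial_t^jU]_{n-j},$$
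$$\mathsf E=\|u\|_0^2+\|f\|_1^2,\qquad\mathsf D=X_{m+1}^2+\|\partial_tf\|_\Gamma^2 .$$
Note that $\mathsf E\le\mathcal E$ and $X_{n-1}\le X_n$. Our regularity convention is that $X_{m+2}\in L^2_{\rm loc}$ for admissible $\varrho$. It makes $X_{m+1}$ finite at every time.

**Proposition 6.** *Fix an admissible $\varrho$. At any time at which $\mathcal E$ is small enough,*
$$X_{m+1}\lesssim Y_{m+1},\qquad X_m+\|\partial_t^mp\|_0\lesssim\mathsf E^{1/2}.$$

*Proof.* **Step 1: the basic inequality.** The solution satisfies (11) with $\mathfrak f=\mathfrak f_{\rm lin}+\mathfrak f_{\rm nl}$. The nonzero components of $\mathfrak f_{\rm lin}$ are
$$F=\partial_tv,\qquad h|_\Sigma=\partial_t\eta/|N|,\qquad c=\kappa\partial_t\eta .$$
Those of $\mathfrak f_{\rm nl}$ are
$$\begin{gathered}
F=\partial_3\xi\,\partial_tv+(Mv-\partial_t\xi\,e_3)\cdot\nabla v,\quad T=\mathbb S_\xi-\mathbb S(p,v),\quad d=(I-M^T):\nabla v,\\
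G|_\Sigma=-\Pi\,(\nabla\eta,0)/|N|,\quad G|_{\Sigma_s}=\beta_0v\,\partial_3\xi,\quad h|_\Sigma=v\cdot(\nabla\eta,0)/|N|,\\
R=\mathcal R(x,\nabla\eta),\qquad c=\mathcal W(\partial_t\eta)-\kappa\partial_t\eta .
\end{gathered}\tag{13}$$

By (5) and the trace map $H^{3/2}(D)\to H^1(\Gamma)$,
$$[\partial_t^j\mathfrak f_{\rm lin}]_l\lesssim[\partial_t^{j+1}v,\partial_t^{j+1}\eta]_{l-1}\qquad(l\ge1).$$
This is the trade of a time derivative for a spatial one. It needs the exact exponent $3/2$.

Apart from $c$, each term of (13) is a convergent sum of products of at least two of the following factors, paired as in Lemma 2:

- $\nabla\xi,\ \partial_t\xi,\ v$ in the scale $\mathsf C$;
- $\nabla v,\ \partial_tv,\ p$ in $\mathsf P$;
- $\nabla\eta,\ v|_{\partial\Omega}$ in $\mathsf S$;
- $\Pi,\ \partial_3\xi|_{\Sigma_s}$ in $\mathsf G$.

By (5), (6) and Lemma 3, each factor has $|\cdot|_n\lesssim X_n$. So if $X_{n'}$ is small, (7) gives
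$$\sum_{j<n}[\partial_t^j\mathfrak f_{\rm nl}]_{n-j}\lesssim X_{n'}X_n .$$
For the component $c$, use instead the chain rule in the algebra $H^1(\Gamma)$. Here $\mathcal W(z)-\kappa z=O(z^2)$, and $\|\partial^a\partial_t\eta\|_{H^1(\Gamma)}\lesssim X_n$ for $|a|<n$. In each product at most one factor has $|a|\ge n'$.

Apply Proposition 5 to $\partial_t^jU$ with $l=n-j$, for $j=n-1,\dots,0$ in turn. We obtain
$$X_n\lesssim Y_n+X_{n'}X_n\qquad(2\le n\le m+1,\ X_{n'}\text{ small}).\tag{14}$$
No product in (13) has more than one factor $p$ or $\Pi$. So for $n=2$ we may replace $X_{n'}$ in (14) by
$$X^\circ=\sum_{j\le2}[\partial_t^jv,\partial_t^j\eta]_{2-j}\le X_2 .$$

**Step 2: what $\mathcal E$ controls.** For $|a|\le m$, $\mathcal E^{1/2}$ bounds $\chi\partial^a\eta$ in $L^2H^{3/2}$, by (3) and $s_*\ge3/2$. It also bounds $\partial_\theta(\chi\partial^a\eta)$ in $H^1$. Hence $\|\chi\partial^a\eta\|_{3/2}\lesssim\mathcal E^{1/2}$. Together with the terms containing $\chi_0$, this gives
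$$Y_n\lesssim\mathcal E^{1/2}\qquad(n\le m).$$

For the choice $\varrho=\chi_0$, we also have $X^\circ\lesssim\mathcal E^{1/2}$. Indeed, the tangential and slice terms of $\chi(v,\eta)$ either occur in $\mathcal E$ or were just bounded. The remaining terms are supported in $\operatorname{supp}\chi_0$, where $\chi_1=\chi_2=1$. There $\langle\chi_1\rangle_{m+1}$ and $\langle\chi_2\partial_t\rangle_m$ bound
$$(v,\eta,\partial_tv,\partial_t\eta)\quad\text{in}\quad H^3\times H^{7/2}\times H^2\times H^{5/2},$$
because $m\ge3$ and $\bar p\ge6/5$.

**Step 3: moving the cutoff.** The functions $\varrho_\tau=(1-\tau)\chi_0+\tau\varrho$, $0\le\tau\le1$, are admissible, and the constants in (14) are uniform in $\tau$. So there are $\epsilon_0,C_0$ such that, for every $\tau$,
$$X^\circ\le\epsilon_0\quad\Longrightarrow\quad X^\circ\le X_2\le C_0Y_2 .$$
The quantity $X^\circ$ is continuous in $\tau$, and $Y_2$ does not depend on $\tau$. For small $\mathcal E$, Step 2 gives $C_0Y_2\le\epsilon_0/2$, and $X^\circ\le\epsilon_0$ at $\tau=0$. By continuity, $X_2\le C_0Y_2$ at $\tau=1$.

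Now use (14) for $n=3,\dots,m+1$ in turn. Each time $X_{n-1}\lesssim Y_{n-1}\lesssim\mathcal E^{1/2}$ is small, so $X_n\lesssim Y_n$. This proves the first claim.

**Step 4: the second claim.** Apply Proposition 5 with $l=0$ to $\partial_t^mU$. Clearly $[\partial_t^m\mathfrak f_{\rm lin}]_0\lesssim\mathsf E^{1/2}$. Each factor listed in Step 1 has $|\cdot|_m^+\lesssim X_m+[\partial_t^mU]_0+\mathsf E^{1/2}$. So (8), with the chain rule for $c$, gives
$$[\partial_t^mU]_0\lesssim\mathsf E^{1/2}+X_m\big(X_m+[\partial_t^mU]_0+\mathsf E^{1/2}\big).$$
Since $X_m$ is small and $X_m\lesssim Y_m\le[\partial_t^mU]_0$, we conclude that $X_m+[\partial_t^mU]_0\lesssim\mathsf E^{1/2}$. ∎

## 7. The energy estimate

**Proposition 7.** *If $\sup\mathcal E$ is small enough, there are a constant $c_0>0$ and a locally absolutely continuous function $\mathsf L\simeq\mathsf E$ such that $\mathsf L'+c_0\mathsf D\le0$.*

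*Proof.* Put $n=m+1\ge4$, $\epsilon=\mathsf E^{1/2}$ and $X=\mathsf D^{1/2}$. By Proposition 6, $X_{n-1}\lesssim\epsilon$. By Lemmas 2(i) and 3, the functions $v$, $\nabla\xi$ and $\partial_t\nabla\xi$ have size $O(\epsilon)$ in $L^\infty$ and as multipliers of $H^1$. In particular $M$, $M^{-1}$ and $D\Phi$ are multipliers of $H^1$.

The kinematic condition and (8) give
$$\|\partial_tf-u\cdot\mathcal N\|_{1/2}\lesssim\epsilon X,\qquad\text{hence}\qquad\|\partial_t^{n+1}\xi\|_{\mathsf C^0}\lesssim\|\partial_tf\|_{1/2}\lesssim\|u\|_1+\epsilon X.\tag{15}$$

**Step 1: the differentiated equation.** Call $w\in H^1(\Omega)^3$ a *test field with flux* $\phi\in H^1(D)$ if
$$\operatorname{div}(Mw)=0,\qquad w\cdot\mathbf n=0\text{ on }\Sigma_s,\qquad w\cdot\mathcal N=\phi\text{ on }\Sigma .$$

Apply $\partial_t^n$ to (11) with fixed test functions, and then insert a test field. The only differentiated factors not controlled by $X$ are $\partial_tu$, $\partial_t^np$ and $\partial_t^n\Pi$. We keep these with their full coefficients.

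The term with $\partial_t^np$ is $\int\partial_t^np\operatorname{div}(Mw)=0$. The term with $\partial_t^n\Pi$ is $\int_D\partial_t^n\Pi\,\phi$, which we rewrite using the last line of (11). All other products are bounded by (8) and (15). The result is
$$\int_\Omega J\partial_tu\cdot w+a_\Omega(u,w)+a_D(f,\phi)+\int_D\partial_t^nR\cdot\nabla\phi+\int_{\partial D}(\kappa\partial_tf+\partial_t^nc)\phi=\ell(w).\tag{16}$$
Here $R$ and $c$ are as in (13), $\ell$ is linear, and
$$\|\ell\|_{(H^1)'}+\|\partial_t^nR\|_{1/2}+\|\partial_t^nc\|_\Gamma\lesssim\epsilon X .$$
The bound on $\partial_t^nc$ is again the chain rule. Its top term is $(\mathcal W'(\partial_t\eta)-\kappa)\partial_tf$.

**Step 2: a test field with flux $\partial_tf$.** Put
$$H=\partial_t^n(Mv)-Mu=\sum_{j=1}^n\binom nj\partial_t^jM\,\partial_t^{n-j}v,\qquad w=u+M^{-1}\mathbb QH .$$
Then $Mw$ has the same divergence and normal trace as $\partial_t^n(Mv)$. So $w$ is a test field with flux exactly $\partial_tf$. This is why no transport term appears on $\Gamma$.

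We claim that
$$\|\mathbb QH\|_1\lesssim\epsilon X,\qquad\|H\|_0\lesssim\epsilon^2,\qquad\|\partial_tH\|_{(H^1)'}\lesssim\epsilon X.\tag{17}$$

*First bound.* We have $\operatorname{div}H=\partial_t^n(M^T:\nabla v)-M^T:\nabla u$, which is $O(\epsilon X)$ in $L^2$ by (8). Also $H\cdot\mathbf n=0$ on $\Sigma_s$, and $H\cdot N=\partial_tf-u\cdot\mathcal N$ on $\Sigma$. Apply (15) and Lemma 1(a).

*Second bound.* The terms with $j<n$ are $O(\epsilon^2)$ by (8) at order $n-1$, applied to $\nabla\xi$ and $\partial_tv$. The term with $j=n$ is at most $C\|v\|_{L^\infty}\|f\|_1$, by Lemma 3.

*Third bound.* By (8), applied to $\nabla\xi$ and $\partial_tv$, every term of $\partial_tH$ except $(\partial_t^{n+1}M)v$ is $O(\epsilon X)$ in $L^2$. For that term, write $\nabla=\nabla_*+\nabla\theta\,Z$ and integrate $Z$ by parts. For $z\in H^1(\Omega)^3$ this gives, with (15),
$$\Big|\int_\Omega z\cdot(\partial_t^{n+1}M)v\Big|\lesssim\|z\otimes v\|_1\|\partial_t^{n+1}\xi\|_{\mathsf C^0}\lesssim\epsilon X\|z\|_1 .$$
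This proves (17).

Insert $w$ in (16). Since $JM^{-1}=D\Phi$, the inertial term equals
$$\frac d{dt}\int_\Omega\Big(\tfrac12J|u|^2+u\cdot D\Phi\,\mathbb QH\Big)-\int_\Omega\Big(\tfrac12\partial_tJ|u|^2+u\cdot\partial_tD\Phi\,\mathbb QH+\mathbb Q(D\Phi^Tu)\cdot\partial_tH\Big).$$
The last integral is $O(\epsilon X^2)$, by (17) and the boundedness of $\mathbb Q$ on $H^1$.

For the curvature, write $\partial_t^nR=R'\nabla f+R_1$, where $R'=\partial_z\mathcal R(x,\nabla\eta)$ is symmetric. Then
$$\int_D\partial_t^nR\cdot\nabla\partial_tf=\frac d{dt}\int_D\big(\tfrac12R'\nabla f+R_1\big)\cdot\nabla f-\int_D\big(\tfrac12\partial_tR'\,\nabla f+\partial_tR_1\big)\cdot\nabla f .$$
By Lemma 2(i), $\|\partial_t^j\nabla\eta\|_{L^\infty}\lesssim\epsilon$ for $j\le n-2$. In particular $R'$ and $\partial_tR'$ are $O(\epsilon)$ in $L^\infty$.

Each term of $R_1$ or $\partial_tR_1$ has at least two factors $\partial_t^j\nabla\eta$. Since $n\ge4$, all but one of them have $j\le n-2$. The remaining one has $j\le n-1$ in $R_1$ and $j\le n$ in $\partial_tR_1$, and we put it in $L^2$. Thus $\|R_1\|_0\lesssim\epsilon^2$ and $\|\partial_tR_1\|_0\lesssim\epsilon X$.

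Collecting terms and using (T1), we get, for some $c_1>0$,
$$\mathsf L_1'+c_1\big(\|u\|_1^2+\|\partial_tf\|_\Gamma^2\big)\le C\epsilon X^2,\qquad\mathsf L_1=\tfrac12\|u\|_0^2+\tfrac12a_D(f,f)+O(\epsilon^3).\tag{18}$$

**Step 3: the $H^{3/2}$ estimate without loss.** Write $\mathbb Q(D\Phi^Tu)=\nabla\Theta$, with $\int_D\Theta|_\Sigma=0$. Define $\Psi$ on $D$ by
$$a_D(\Psi,\phi)=\int_D\Theta|_\Sigma\,\phi\qquad(\phi\in H^1(D)).$$
Taking $\phi=1$ shows that $\Psi$ has mean zero. Neumann regularity and the trace theorem give
$$\|\Psi\|_{5/2}\lesssim\|\Theta|_\Sigma\|_{1/2}\lesssim\|u\|_0.\tag{19}$$

Let $\phi\in H^1(D)$ have mean zero. Solving a Neumann problem gives a divergence-free gradient field $z_\phi$ with $z_\phi\cdot N=\phi$ on $\Sigma$ and $z_\phi\cdot\mathbf n=0$ on $\Sigma_s$. By Lemma 1(a), $\|z_\phi\|_1\lesssim\|\phi\|_{1/2}$. The field $w=M^{-1}z_\phi$ is a test field with flux $\phi$, and
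$$\int_\Omega D\Phi^Tu\cdot z_\phi=\int_\Omega\nabla\Theta\cdot z_\phi=a_D(\Psi,\phi).$$
Hence the inertial term in (16) equals $a_D(\partial_t\Psi,\phi)-\int_\Omega(\partial_tD\Phi^T)u\cdot z_\phi$. So (16) becomes
$$a_D(f+\partial_t\Psi,\phi)=\Lambda(\phi)-\int_D\partial_t^nR\cdot\nabla\phi-\int_{\partial D}(\kappa\partial_tf+\partial_t^nc)\phi,$$
where $|\Lambda(\phi)|\lesssim(\|u\|_1+\epsilon X)\|\phi\|_{1/2}$.

For general $\phi$, apply this to $\phi$ minus its mean. The left side is unchanged, because $f+\partial_t\Psi$ has mean zero. Lemma 1(b) now gives
$$\|f+\partial_t\Psi\|_{3/2}\lesssim\|u\|_1+\|\partial_tf\|_\Gamma+\epsilon X .$$

In the inner product of (T4),
$$\frac d{dt}(\Psi,f)_{3/2}+(f,f)_{3/2}=(f+\partial_t\Psi,f)_{3/2}+(\Psi,\partial_tf)_{3/2}.$$
By (T4), (19) and (15),
$$|(\Psi,\partial_tf)_{3/2}|\lesssim\|u\|_0\big(\|u\|_1+\epsilon X\big),\qquad|(\Psi,f)_{3/2}|\lesssim\|u\|_0\|f\|_{1/2}\lesssim\mathsf E .$$
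Therefore, for some $c_2>0$,
$$\frac d{dt}(\Psi,f)_{3/2}+c_2\|f\|_{3/2}^2\le C\big(\|u\|_1^2+\|\partial_tf\|_\Gamma^2+\epsilon X^2\big).\tag{20}$$

**Step 4: conclusion.** Let $\mathsf L=\mathsf L_1+\gamma_0(\Psi,f)_{3/2}$, with $\gamma_0>0$ small and fixed. Then $\mathsf L\simeq\mathsf E$, and (18) and (20) give, for some $c_3>0$,
$$\mathsf L'+c_3\big(Y_{m+1}^2+\|\partial_tf\|_\Gamma^2\big)\le C\epsilon\,\mathsf D .$$
By Proposition 6 the bracket is comparable to $\mathsf D$. For small $\epsilon$ the right side is absorbed. ∎

## 8. Proof of the theorem

Choose an admissible $\varrho$ equal to $1$ on $\operatorname{supp}\chi_m$. Choose $\delta_*$ so that Propositions 6 and 7 apply. Then
$$\mathsf E(t)+\int_s^t\mathsf D\lesssim\mathsf E(s)\le\mathcal E(s).\tag{21}$$
It remains to compare the functionals.

**The dissipation.** The quantity $\mathsf D^{1/2}$ bounds:

- (a) $\|Lv\|_1+\|L\eta\|_{3/2}+\|L\partial_t\eta\|_{1/2}+\|L\partial_t\eta\|_\Gamma$, for $L\in\mathcal T_{m+1}$;
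- (b) $\|Lp\|_0+\|L\partial_tv\|_0$, for $L\in\mathcal T_{m+1}$ with at most $m$ time derivatives;
- (c) $\langle\chi'\partial^a\rangle_\sharp$ for $|a|\le m$, and $\langle\chi_k\partial_t^j\rangle_{m+2-k}$ for $j\le k\le m$, even with $\bar p=2$.

Only the terms with $L\partial_t$ are not immediate from the definition of $X_{m+1}$. If $L$ has $m+1$ time derivatives, use (15) and the definition of $\mathsf D$. Otherwise $L\partial_t$ is $L'$ or $\partial_\theta L'$ for some $L'\in\mathcal T_{m+1}$, and we use $L'v\in H^1$ and $L'\eta\in H^{3/2}$. The bounds (a) and (b) also hold with $\chi'$ in place of $\chi$.

The two $L^\infty_\theta$ terms of $\mathcal D$ follow from (a), (c), (3) and (T4). Thus $\mathcal D\lesssim\mathsf D$, even with $\alpha=0$ and $\bar p=2$.

**The energy.** The terms $\|\partial_t^{m+1}v\|_0^2$ and $\|\partial_t^mp\|_0^2$, with or without the factor $\chi$, are $O(\mathsf E)$ by Proposition 6. Every other term of $\mathcal E$ is the square of a norm of some function $F$, and is of one of two kinds.

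- For $\|L\eta\|_1$ and the terms in the last line of $\mathcal E$, the Sobolev index is the midpoint of $(\frac32,\frac12)$, $(1+\delta,1)$ or $(\frac32+\delta,\frac32-\alpha)$. By (a), (c) and (3), $\mathsf D^{1/2}$ bounds $F$ at the higher index and $\partial_tF$ at the lower one. So (T4) applies.
- For all remaining terms, (a)–(c) bound both $F$ and $\partial_tF$ in the norm in question. So the fundamental theorem of calculus applies.

Consequently $\mathcal E\lesssim\mathsf D$, and
$$\mathcal E(t)\lesssim\mathcal E(s)+\mathsf E(t)+\int_s^t\mathsf D .$$
With (21), this gives $\mathcal E(t)+\int_s^t\mathsf D\lesssim\mathcal E(s)$. That is the first inequality of the theorem, in its stronger form.

**Decay.** We now have
$$(t-s)\,\mathcal E(t)\lesssim\int_s^t\mathcal E\lesssim\int_s^t\mathsf D\lesssim\mathcal E(s).$$
So there is a fixed $t_0$ such that $\mathcal E(s+t_0)\le\frac12\mathcal E(s)$ whenever $s+t_0<T_*$. Iterating this, and using $\mathcal E(t)\lesssim\mathcal E(s)$ on the last interval, gives $\mathcal E(t)\le Ce^{-\lambda t}\mathcal E(0)$ with $\lambda=(\log2)/t_0$. ∎
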